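# Inverse theorems for three and four translates of a set of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Leader and Tiba proved that if $A,B\subset\mathbb Z$ have size $n$, and every union of four translates of $A$ by elements of $B$ has size at most $(2+\varepsilon)n-1$, then $A$ and $B$ are close to arithmetic progressions. They conjectured that three translates suffice. We prove this conjecture, with polynomial bounds and for all $|A|\ge|B|$. They also expected their quantitative bounds to survive with three translates; we show that both bounds fail. For four translates we obtain the exact bound of Freiman's $3k-4$ theorem on the length of the progression containing $B$.

## 1. Introduction

For finite sets $A,B\subset\mathbb Z$ put
$$M_s(A,B)=\max_{b_1,\dots,b_s\in B}|A+\{b_1,\dots,b_s\}|.$$
Throughout, $Q$ denotes the shortest arithmetic progression containing $B$.

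### Previous results

Freiman's $3k-4$ theorem [4], in the form due to Lev and Smeliansky [6] and Stanchescu [7], says the following. If $|A+B|=|A|+|B|-1+r$ with $r\le\min(|A|,|B|)-3$, then $A$ and $B$ lie in progressions with the same difference and of sizes at most $|A|+r$ and $|B|+r$.

Bollobás, Leader and Tiba [1] showed that $M_3(A,B)\ge|A|+|B|-1$ whenever $|A|\ge|B|$. In [2] they proved an inverse theorem that uses one more translate.

**Theorem A** ([2, Theorem 2]). *Let $|A|=|B|=n$ and $M_4(A,B)\le(2+\varepsilon)n-1$, with $\varepsilon$ sufficiently small. Then $|Q|\le(1+\varepsilon+O(\varepsilon^2))n$, and $|A\triangle P|=O(\varepsilon n)$ for some progression $P$ with the same difference as $Q$.*

They asked whether Theorem A holds with $M_3$ in place of $M_4$. They conjectured the qualitative version [2, Conjecture 13]: if $M_3(A,B)\le(2+\varepsilon)n-1$, then $|Q\setminus B|/n$ and $|A\triangle P|/n$ can be bounded by a quantity tending to $0$ with $\varepsilon$. They added that they believed the quantitative version too.

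In $\mathbb Z_p$, the exact bound $|B|+r$ is obtained in [1, Theorem 7] for sets of comparable size. That result needs an unspecified constant number of translates, and its proof relies on the arithmetic removal lemma. Fox, Luo, Pham and Zhou [3] later proved further direct results, including a three-translate Cauchy–Davenport theorem for sets of small density. Jing and Mudgal [5] proved direct and inverse theorems with boundedly many translates in compact groups and in $\mathbb R^d$. To my knowledge, the three-translate conjecture has remained open, and Theorem A is the best known result for four translates.

### New results

In the next two theorems, $\varepsilon_0>0$ and $C$ are absolute constants, $|A|\ge|B|\ge2$, and $r\ge0$ is an integer with $\varepsilon:=r/|B|\le\varepsilon_0$.

**Theorem 1 (three translates).** *Suppose that $M_3(A,B)\le|A|+|B|-1+r$.*

*(a) We have $|Q|\le|B|+r+C\varepsilon^{1/4}r$. If $|A|\ge|B|+3r$, then $|Q|\le|B|+r$.*

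*(b) There is a progression $P$ with the same difference as $Q$ such that*
$$|A\triangle P|\le C\min\left\{\varepsilon^{1/5}|B|,\ \frac{r|A|}{|A|-|B|+1}\right\}.$$

The case $|A|=|B|$ proves the conjecture.

**Theorem 2 (four translates).** *Suppose that $M_4(A,B)\le|A|+|B|-1+r$. Then $|Q|\le|B|+r$, and $|A\triangle P|\le Cr$ for some progression $P$ with the same difference as $Q$.*

This removes both the $\varepsilon^2$ term and the assumption $|A|=|B|$ from Theorem A. The bound on $|Q|$ is attained by $A=B=\{0\}\cup\{r+1,\dots,r+n-1\}$. The bound on $|A\triangle P|$ has the right order: take $B$ to be an interval, and $A$ to be an interval together with $\lfloor r/3\rfloor$ distant points.

Finally, we answer the question about the quantitative version in the negative. With three translates, each of the two conclusions of Theorem A fails.

**Theorem 3.** *There is $\kappa>0$ such that the following holds for every sufficiently small $\varepsilon>0$. For each of the properties below, there are arbitrarily large $n$ and sets with $|A|=|B|=n$ and $M_3(A,B)\le(2+\varepsilon)n-1$ that have that property.*

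*(a) $B$ is an interval, and $|A\triangle P|\ge\kappa\varepsilon^{1/4}n$ for every interval $P$.*

*(b) $|Q|\ge(1+\varepsilon+\kappa\varepsilon^{4/3})n$.*

So for three translates and equal sizes, the worst case of $|A\triangle P|/n$ has order between $\varepsilon^{1/4}$ and $\varepsilon^{1/5}$. The worst case of $|Q|/n-1-\varepsilon$ has order between $\varepsilon^{4/3}$ and $\varepsilon^{5/4}$. We do not determine the optimal exponents.

### Method

As in [1, 2], we normalise so that $\min B=0$ and $\max B=m$, reduce modulo $m$ (a device also used in [6]), and average over the triples $\{0,b,m\}$. It is observed in [2] that these triples alone cannot prove the conjecture. We also use the triples $\{0,b,c\}$ with $c$ near the top of $B$. An exact count (Lemma 4) shows that, away from its ends, $A$ is nearly periodic with each such period $c$. Comparing the periods $c$ and $m$ replaces the fourth translate.

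The proofs are self-contained, apart from the standard bounded differences inequality in Section 7.

## 2. Set-up and two counting arguments

In Sections 2–6 we assume the hypothesis of Theorem 1. Intervals are intervals of integers, implied constants are absolute, and $\varepsilon_0$ is sufficiently small. Write $|A|=n$ and $|B|=N+1$, so that $n>N\ge1$. The hypothesis reads
$$M_3(A,B)\le n+N+r.$$
Put $\delta=r/N$, so that $\varepsilon\le\delta\le2\varepsilon$.

**Normalisation.** We may assume that $\min B=0$. We may also assume that $d:=\gcd B$ equals $1$. To see this, write $A=\bigcup_{j=0}^{d-1}(j+dA_j)$, and put $A'=\bigcup_j(A_j+jM)$ with $M$ very large. Then $|A'+Z/d|=|A+Z|$ for all $Z\subset B$. An interval $P'$ with $|A'\triangle P'|<n$ meets exactly one piece $A_j+jM$. The progression $P=j+d(P'-jM)$ then satisfies $|A\triangle P|=|A'\triangle P'|$.

**Notation.** Let
$$m=\max B,\qquad B^*=B\setminus\{m\},\qquad H=[0,m)\setminus B,\qquad h=|H|=m-N.$$
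Then $Q=[0,m]$ and $|Q|=|B|+h$. We identify $[0,m)$ with $\mathbb Z_m$ when convenient. Let $\tilde A$ be the image of $A$ in $\mathbb Z_m$, and put
$$k=|\tilde A|,\qquad e=N+r-k,\qquad X=A+m\mathbb Z,\qquad S=A\cup(A+m).$$
Define $f(b)=|(A+b)\setminus X|$. This depends only on $b$ modulo $m$.

A *$c$-run* is a maximal progression of difference $c$ contained in $A$. If there are $\rho_c$ of them, then $|A\cup(A+c)|=n+\rho_c$. A *run* means an $m$-run, and we write $\rho=\rho_m$. Note that $\rho\ge k$.

The hypothesis for $\{0,b,m\}$ gives
$$f(b)\le|(A+b)\setminus S|\le N+r-\rho=e-(\rho-k)\qquad(b\in B).\tag{1}$$
In particular $e\ge0$ and $\rho\le N+r$. Also, every term of
$$E:=\sum_{b\in B^*}(e-f(b))$$
is at least $\rho-k\ge0$. Since $\sum_{b\in\mathbb Z_m}(n-f(b))=nk$, we have the identity
$$E+\sum_{b\in H}(n-f(b))+(n-N)e=nr.\tag{2}$$
All terms on the left are non-negative. Hence
$$e\le\frac{nr}{n-N},\quad\text{and so } e\le2r\text{ if }n>2N,\tag{3}$$
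$$E\le2Nr\quad\text{and}\quad\rho-k\le2r\qquad\text{if }n\le2N.\tag{4}$$

Now let $L(x)=|A\cap(-\infty,x]|$ and $U(x)=|A\cap(x,\infty)|$. For $c>0$ define
$$D(c)=\sum_{\substack{a\in A\\ a-c\notin A}}L(a-c)+\sum_{\substack{a\in A\\ a+c\notin A}}U(a+c).$$
This counts the failures of $c$-periodicity, each weighted by the number of elements of $A$ beyond it.

**Lemma 4.** *If $c\in B$, $c>0$ and $t=|B\cap(c,m]|$, then $D(c)\le n(r+t)$.*

*Proof.* Let $S_c=A\cup(A+c)$. This is the disjoint union of the sets $\{a,a+c,\dots,a'+c\}$, where $\{a,a+c,\dots,a'\}$ ranges over the $c$-runs. Telescoping along each of them gives
$$\sum_{b=0}^{c-1}|(A+b)\cap S_c|=\sum_{s\in S_c}\big(L(s)-L(s-c)\big)=\sum_{c\text{-runs}}\big(L(a'+c)-L(a-c)\big)=n\rho_c-D(c).$$
Put $g=N+r-\rho_c\ge0$. For each of the $N-t$ elements $b\in B\cap[0,c)$, the hypothesis for $\{0,b,c\}$ gives $|(A+b)\cap S_c|\ge n-g$. Therefore
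$$D(c)\le n(N+r-g)-(N-t)(n-g)=n(r+t)-(n-N+t)g\le n(r+t).\qquad\square$$

**The case $r=0$.** Here (2) gives $e=0$, so $k=N$. By (1), $\rho=k$ and $\tilde A+b=\tilde A$ for all $b\in B$. Since $\gcd B=1$, we get $\tilde A=\mathbb Z_m$, and so $h=0$. Each residue class contains exactly one run. Since $D(m)=0$, that run contains all members of its class in $[\min A,\max A]$. Thus $A$ is an interval, and Theorems 1 and 2 hold.

From now on $r\ge1$. In particular $N\ge1/\delta$ is large.

## 3. A first bound on $h$

**Lemma 5.** *We have $e\le0.35N$, and $|\tilde A\cap(\tilde A-b)\cap(\tilde A-b')|\ge N/10$ for all $b,b'\in B$.*

*Proof.* By (1), the intersection has size at least $k-2e\ge N-3e$. This settles the case $e\le0.3N$. So suppose that $e>0.3N$. Then $n\le2N$ by (3).

Let $\tau=\lceil\sqrt\delta N\rceil<N$. By (4), one of the $\tau$ largest elements $c$ of $B^*$ satisfies
$$e-f(c)\le2Nr/\tau\le2\sqrt\delta N.$$
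By Lemma 4, $D(c)=O(\sqrt\delta N^2)$.

Let $j$ be the number of $a\in A$ with $a+m\in A$ and $a+c\notin A$. Each such $a$ contributes $U(a+c)\ge|A\cap[a+m,\infty)|$ to $D(c)$, and these lower bounds are distinct positive integers. Hence $j^2/2\le D(c)$, so $j=O(\delta^{1/4}N)$.

Let $\sigma$ be the number of one-element runs. The set $\{a\in A:a+c\notin X\}$ is a union of runs. In a run with at least two elements, at least half of the elements satisfy $a+m\in A$. Thus $f(c)\le\sigma+2j$, and so
$$e\le\sigma+O(\delta^{1/4}N).\tag{5}$$
In particular $\sigma\ge N/4$.

A one-element run $\{a\}$ contributes $|A\setminus(a-m,a+m]|$ to $D(m)$, and $D(m)\le2Nr$. So some interval $J$ of $2m$ integers satisfies $|A\setminus J|\le8r$. Each run meets $J$ at most twice. Using (4), we get
$$N-8r\le|A\cap J|\le2\rho-\sigma\le2(N+3r-e)-\sigma.$$
Together with (5), this gives $3e\le N+O(\delta^{1/4}N)$. Hence $e\le0.35N$.

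Finally, by (1), at least $N-8r-2e\ge N/5$ elements $a\in A\cap J$ satisfy $a+b,a+b'\in X$. They occupy at least $N/10$ residue classes. $\square$

**Lemma 6.** *We have $h\le40r$.*

*Proof.* For $z\in\mathbb Z_m$ let $R(z)=|\tilde A\cap(\tilde A-z)|$. We first show that
$$\sum_{z\in H}R(z)\le4Nr.$$
If $n\le2N$, this follows from (2), because $R(z)\le n-f(z)$. If $n>2N$, then $e\le2r$. Since $R(b)\ge k-e$ for $b\in B^*$, the sum is at most
$$k^2-N(k-e)=k(k-N)+Ne\le4Nr.$$

Let $\Gamma=B^*-B^*\subset\mathbb Z_m$. By Lemma 5, $R\ge N/10$ on $\Gamma$. Thus $|\Gamma\cap H|\le40r$, and $|\Gamma|\le N+40r<3N/2$.

We finish with Freiman's well-known $3/2$ argument. If $z=b-b'\in\Gamma$, then $B^*-b$ and $B^*-b'$ both lie in $\Gamma$, so $|B^*\cap(B^*+z)|>N/2$. Hence for $z,z'\in\Gamma$ the sets $B^*+z$ and $B^*+z'$ meet, which means that $z-z'\in\Gamma$. So $\Gamma$ is a subgroup containing $B^*$. As $\gcd B=1$, it equals $\mathbb Z_m$, and $m\le N+40r$. $\square$

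**Lemma 7.** *We have $E+(n-N)e+n(h-r)\le3he$.*

*Proof.* Since $N>m/2$, every $b\in\mathbb Z_m$ can be written as $b_1+b_2$ with $b_1,b_2\in B^*$. By (1),
$$f(b)\le|(A+b_1)\setminus S|+|(S+b_2)\setminus X|\le e+2f(b_2)\le3e.$$
Substitute this into (2). $\square$

## 4. The set $A$ meets almost every residue class

Let $Y=\mathbb Z_m\setminus\tilde A$ and $y=|Y|=e+h-r$. Put $K(b)=|Y\cap(Y-b)|$. Let $G(b)$ be the number of $a\in A$ such that $a+b\notin X$ and $a$ is not the largest element of $A$ in its residue class.

The largest elements of the classes contribute $y-K(b)$ to $f(b)$, and the other elements contribute $G(b)$. Hence
$$e-f(b)=K(b)-G(b)+r-h.\tag{6}$$
We will show that if $e$ is large, then just below $m$ the function $G$ is smaller than the average of $K$. This forces $E$ to be large.

**Lemma 8.** *Suppose that $e\ge6r$, and that $c=m-t\in B$ with $1\le t<m$. Then*
$$G(c)\le\frac{8N(r+t)}{e}+t+5\sqrt{Nr}.$$

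*Proof.* By (3), $n\le2N$. So Lemma 4 gives $D(m)\le2Nr$ and $D(c)\le2N(r+t)$. Put
$$V=A\cap(A-m),\qquad W=A\cap(A-c),\qquad v=|V|.$$
By (4), $v=n-\rho\ge e-3r\ge e/2$. Exactly $\rho-k$ elements of $A\setminus V$ are not the largest in their class. Therefore
$$G(c)\le|V\setminus W|+2r.\tag{7}$$

We first bound the opposite difference $W\setminus V$. Each $a\in W\setminus V$ contributes $U(a+m)\ge\max(0,U(a+c)-t)$ to $D(m)$. Since $a+c\in A$, the numbers $U(a+c)$ are distinct non-negative integers. So if $|W\setminus V|=t+1+j$ with $j>0$, then $D(m)\ge1+\dots+j\ge j^2/2$. Hence
$$|W\setminus V|\le t+1+2\sqrt{Nr}.\tag{8}$$

Let $x$ be the $\lceil v/2\rceil$-th smallest element of $V$. Let $V_+$ and $W_+$ be the parts of $V$ and $W$ in $(x,\infty)$. Define
$$j_1=|\{a\in V:a\le x,\ a\notin W\}|,\qquad j_2=|\{a\in V_+:a+t\notin W\}|.$$

If $a$ is counted by $j_1$, then $a+c\notin A$. So $a$ contributes $U(a+c)\ge|V\cap[a,\infty)|\ge v/2$ to the second sum in $D(c)$.

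If $a$ is counted by $j_2$, then $(a+t)+c=a+m\in A$, and hence $a+t\notin A$. So $a+m$ contributes $L(a+t)\ge v/2$ to the first sum in $D(c)$.

It follows that
$$j_1+j_2\le2D(c)/v\le8N(r+t)/e.\tag{9}$$
The map $a\mapsto a+t$ shows that $|W_+|\ge|V_+|-j_2$. Therefore
$$|V\setminus W|=j_1+|V_+|-|W_+|+|W_+\setminus V|\le j_1+j_2+|W\setminus V|.$$
Combine this with (7), (8) and (9), and use $1+2r\le3\sqrt{Nr}$. $\square$

**Proposition 9.** *Let $\eta=e/N$. If $\eta\ge100\delta^{1/4}$, then $n\le2N$ and $E\ge10^{-5}\eta^5N^2$.*

*Proof.* We have $\eta\le1$ by Lemma 5, and $1\le r\le10^{-8}\eta^4N$ by assumption. In particular $e\ge10^8r$. By (3) and Lemma 6, it follows that $n\le2N$, $m\le2N$ and $e/2\le y\le2e$.

Put $\tau=\lfloor\eta^3N/1000\rfloor$. Then $\tau\ge r$ and $\tau\ge\eta^3N/2000$. Let
$$\mathcal T=\{t\in[1,\tau]:m-t\in B\}.$$
For $t\in\mathcal T$, Lemma 8 gives
$$G(m-t)+h\le16\tau/\eta+\tau+5\sqrt{Nr}+40r\le0.02\,\eta^2N.\tag{10}$$

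On the other hand, $K$ is even, and the Cauchy–Schwarz inequality gives
$$\frac{\tau^2y^2}{m}\le\sum_{x\in\mathbb Z_m}\Big(\sum_{i=1}^{\tau}1_Y(x+i)\Big)^2=\sum_{i,j=1}^{\tau}K(i-j)\le\tau y+2\tau\sum_{t=1}^{\tau}K(t).$$
At most $h$ elements of $[1,\tau]$ lie outside $\mathcal T$, and $K\le y$. Hence
$$\sum_{t\in\mathcal T}K(m-t)\ge\frac{\tau y^2}{2m}-(h+1)y\ge\frac{\tau\eta^2N}{16}-82r\eta N\ge0.04\,\tau\eta^2N.\tag{11}$$
All terms of $E$ are non-negative. So (6), (10) and (11) give
$$E\ge\sum_{t\in\mathcal T}\big(e-f(m-t)\big)\ge0.02\,\tau\eta^2N\ge10^{-5}\eta^5N^2.\qquad\square$$

By Proposition 9 and (4), either $\eta<100\delta^{1/4}$ or $\eta^5\le2\cdot10^5\delta$. In both cases
$$e=O(\delta^{1/5}N).\tag{12}$$

**Proof of Theorem 1(a).** We may assume that $h>r$. By Lemmas 6 and 7,
$$E\le3he\le120\,\delta\eta N^2.$$
If $\eta\ge100\delta^{1/4}$, then Proposition 9 gives $\eta^4\le1.2\cdot10^7\delta$, a contradiction. Thus $\eta<100\delta^{1/4}$, and Lemma 7 yields
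$$h-r\le3he/n=O(\delta^{1/4}r).$$
This is the first assertion.

If also $|A|\ge|B|+3r$, then $n-N\ge3r$, and Lemma 7 gives $n(h-r)\le3e(h-r)$. This is impossible, because $3e<n$. $\square$

## 5. The set $A$ is close to an interval

The next lemma locates the left end of $A$. Averaging over short shifts for this purpose also occurs in the proof of [2, Theorem 9].

**Lemma 10.** *Let $q,\lambda$ be integers with $q\ge\max(h,1)$ and $100q\le\lambda\le m$. Let $S'=A+Z$, where $0\in Z\subset\{0\}\cup[\lambda,m]$ and $|Z|\le3$. Suppose that $|(A+b)\setminus S'|\le q$ for all $b\in B$. Then there is an interval $I_0=[x_0,x_0+\lambda)$ with*
$$|A\cap(-\infty,x_0)|\le4q\qquad\text{and}\qquad|I_0\setminus A|\le116q.$$

*Proof.* Put $p=100q$. Call a pair $(a,b)\in A\times(B\cap[0,p))$ *bad* if $a+b\notin S'$. There are at most $pq$ bad pairs.

If $a\in A$ and $|S'\cap[a,a+p)|\le p/2$, then $a$ lies in at least $p/2-h\ge p/4$ bad pairs. So there are at most $4q<n$ such elements $a$. Hence there is a least integer $x_0$ with $|S'\cap[x_0,x_0+p)|>p/2$, and $|A\cap(-\infty,x_0)|\le4q$.

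Every element of $(S'\setminus A)\cap I_0$ has the form $a+z$ with $a\in A$, $a<x_0$ and $z\in Z\setminus\{0\}$. Therefore
$$|(S'\setminus A)\cap I_0|\le8q\qquad\text{and}\qquad|A\cap[x_0,x_0+p)|\ge42q.$$

Call $x\in[x_0+p,x_0+\lambda)$ *good* if $|A\cap(x-p,x]|\ge25q$. A good point outside $S'$ is the sum of at least $25q-h\ge p/8$ bad pairs. So at most $8q$ good points lie outside $S'$, and at most $16q$ good points lie outside $A$.

We claim that every point of $[x_0+p,x_0+\lambda)$ is good. Otherwise let $x$ be the first that is not. Then $|[x_0+p,x]\setminus A|\le16q+1\le17q$. Slide a window of length $p$ from $[x_0,x_0+p)$ to $(x-p,x]$. At each step, the number of elements of $A$ in the window drops by at most one, and it can drop only if the new point is outside $A$. So $|A\cap(x-p,x]|\ge42q-17q=25q$, a contradiction.

Thus $|I_0\setminus A|\le p+16q=116q$. $\square$

Replacing $(A,B,Z)$ by $(-A,m-B,m-Z)$ gives a *reflected form* of the lemma. If instead $m\in Z\subset[0,m-\lambda]\cup\{m\}$, then there is an interval $I_1=(x_1-\lambda,x_1]$ with
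$$|A\cap(x_1,\infty)|\le4q\qquad\text{and}\qquad|I_1\setminus A|\le116q.$$

**Proposition 11.** *There is an interval $P$ with $|A\triangle P|=O(e+r)$.*

*Proof.* Put $q=e+40r$. By (12), we may assume that $q\le N/1000$. By (1), both forms of Lemma 10 apply with $Z=\{0,m\}$ and $\lambda=m$. They give intervals $I_0$ and $I_1$.

Let $P=[x_0,x_1]$. Then $|A\setminus P|\le8q$. Moreover $P\subset I_0\cup J\cup I_1$, where $J=[x_0+m,x_1-m]$. It remains to show that $|J\setminus A|=O(q)$, and we may assume that $J$ is non-empty.

There are $\rho\le m+q$ runs, and each run meets each of $I_0$ and $I_1$ at most once. So at most $117q$ runs miss $I_1$, and at least $m-233q$ runs meet both intervals. A run that meets both contains every member of its class in $P$. Hence every interval of $m$ integers inside $P$ has at most $233q$ points outside $A$.

It follows that each $x\in J$ lies in $A+b$ for at least $N-233q\ge N/2$ elements $b\in B^*$. Summing (1) over $B^*$ gives $|J\setminus S|\le2q$.

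Finally, if $x\in J\cap(S\setminus A)$, then $x-m$ is the last element of a run that misses $I_1$. There are at most $117q$ such $x$. Hence $|J\setminus A|\le119q$. $\square$

**Proof of Theorem 1(b).** Combine Proposition 11 with (12) and (3). $\square$

## 6. Four translates: proof of Theorem 2

Assume now that $M_4(A,B)\le n+N+r$. Since $M_3\le M_4$, all the results above apply.

**The bound on $|A\triangle P|$.** If $n>3N/2$, then $e\le3r$ by (3), and Proposition 11 suffices. So suppose that $n\le3N/2$. Put $\lambda=\lceil0.9N\rceil$ and $q=40r$.

The set $B^*\cap[\lambda,m)$ has at least $N/20$ elements. By (4), one of them, say $c$, satisfies $e-f(c)\le q$. The set $S'=A+\{0,c,m\}$ then has size
$$|S'|\ge n+k+f(c)\ge n+N+r-q.$$
The four-translate hypothesis now gives $|(A+b)\setminus S'|\le q$ for every $b\in B$. So Lemma 10 provides an interval $I_0$.

In the same way, choosing $c$ from $B^*\cap[0,m-\lambda]$ and using the reflected form provides an interval $I_1$. Each of $I_0$ and $I_1$ contains at least $0.8N>n/2$ elements of $A$, so they meet. Their union is an interval $P$ with $|A\triangle P|\le240q=O(r)$.

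**The bound on $|Q|$.** Suppose for a contradiction that $h>r$. By Theorem 1(a), $n<|B|+3r$, and so $|n-m|=O(r)$. By the bound just proved, we may translate $A$ so that
$$|A\triangle[0,m)|=O(r).$$
In particular $y=O(r)$. Regard $Y$ as a subset of $[0,m)$, and put $Y_1=Y\cap[m/10,9m/10]$.

Choose $b$ uniformly from $B\cap[0.4m,0.6m]$, a set of size at least $m/6$. Independently, choose $c$ uniformly from $B^*$. For $z\in Y$, let $\mu_z$ be the number of elements of $A+\{b,c\}$ congruent to $z$ modulo $m$. Since $|S|\ge n+k$ and $k+y=m$, we have
$$|A+\{0,b,c,m\}|\ge n+m-|\{z\in Y:\mu_z=0\}|+|\{z\in Y:\mu_z\ge2\}|.\tag{13}$$

If $\mu_z=0$, then $z-b\in Y$ modulo $m$. Any two elements of $Y\setminus Y_1$ are at cyclic distance at most $m/5$, so at least one of $z$ and $z-b$ lies in $Y_1$. There are at most $2y|Y_1|$ ordered pairs of elements of $Y$ with an entry in $Y_1$, and each pair determines $b$. Hence
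$$\mathbb E\,|\{z\in Y:\mu_z=0\}|\le12y|Y_1|/m\le|Y_1|/40.$$

Now fix $z\in Y_1$. With probability at least $1-6y/m\ge1/2$, the set $A+b$ contains some $z'\equiv z\pmod m$. Given such a $b$, pick $z''\in\{z,z+m\}\setminus\{z'\}$. At least $m/10-1$ integers $c\in[0,m)$ satisfy $z''-c\in[0,m)$. All but $O(r)$ of them also satisfy $c\in B^*$ and $z''-c\in A$. So $z''\in A+c$ with conditional probability at least $1/20$. Therefore $\mathbb P(\mu_z\ge2)\ge1/40$.

Taking expectations in (13) gives
$$M_4(A,B)\ge n+m=n+N+h>n+N+r,$$
a contradiction. $\square$

## 7. Counterexamples: proof of Theorem 3

The notation of this section is independent of the earlier sections.

As motivation, let $B$ be an interval of length $n$, and let $A$ be a random subset of density $1-\eta$ of an interval of length $n/(1-\eta)$. Inclusion–exclusion gives $M_3(A,B)=(2+\eta^3+o(1))n$, while $A$ is at distance about $\eta n$ from the nearest interval. We reduce $\eta^3$ to $O(\eta^4)$ by rearranging the missing points near the two ends of $A$.

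### A density profile

Let $\eta>0$ be small and let $0\le\beta\le\eta^2$. Put
$$\theta=\eta-20\eta^2,\qquad\ell=\frac{\eta-\beta}{1-\eta+160\eta^2},\qquad\Lambda=1+\ell,\qquad q=\Big\lfloor\frac1{2\eta}\Big\rfloor.$$
Then
$$\eta/2\le\ell\le\eta(1+2\eta),\qquad(1-\eta)\ell\le\eta-\beta,\qquad1/q\le3\eta.$$

Define a function $\psi$ on the real interval $[0,\Lambda]$ by the symmetry $\psi(\Lambda-x)=\psi(x)$ and the following rules.

* Divide $[0,\ell]$ into $q$ equal cells. In each cell, $\psi=1$ on the central subinterval of length $\theta\ell/q$, and $\psi=0$ elsewhere.
* On $(\ell,4\ell]$, put $\psi=\theta$.
* On $(4\ell,\Lambda/2]$, put $\psi=\eta$.

Then $\psi(x+1)=\psi(x)$ for $x\in[0,\ell]$, and $\theta\le\psi\le\eta$ on $(\ell,1)$. By the choice of $\ell$,
$$\int_0^\Lambda\psi=\eta\Lambda-160\eta^2\ell=\ell+\beta.$$
Let $\alpha=1-\psi$ on $[0,\Lambda]$ and $\alpha=0$ elsewhere, so that $\int\alpha=1-\beta$. For $u,v\ge0$ with $u+v\le1$, put
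$$\Phi(u,v)=\int_{\mathbb R}\Big(1-\big(1-\alpha(x)\big)\big(1-\alpha(x-u)\big)\big(1-\alpha(x-u-v)\big)\Big)\,dx.$$

**Lemma 12.** *We have $\Phi(u,v)\le2-\beta-\eta\beta+O(\eta^4)$, with an absolute implied constant.*

*Proof.* By the symmetry of $\alpha$, we may assume that $u\le v$. Put $t=1-u-v$. Split $[0,\Lambda+u+v]$ at the points $u$, $u+v$, $\Lambda$ and $\Lambda+u$. Using the symmetry of $\psi$ and $\int\psi=\ell+\beta$, we obtain
$$\Phi(u,v)=2-\beta+\Delta,\qquad\Delta=I_0-t-I_1-I_2-I_3,$$
where
$$I_0=\int_u^{u+\ell+t}\psi(x)\,dx,\qquad I_1=\int_0^v\psi(x)\psi(x+u)\,dx,$$
$$I_2=\int_0^u\psi(x)\psi(x+v)\,dx,\qquad I_3=\int_0^{\ell+t}\psi(x)\psi(x+v)\psi(x+1-t)\,dx.$$
We must show that $\Delta\le-\eta\beta+O(\eta^4)$.

*Case 1: $t\ge2\ell$.* Then $\Delta\le\ell+\beta-2\ell\le-\eta\beta$.

*Case 2: $t<2\ell$ and $u\le2\ell$.* Here $[u,u+\ell]\subset[0,3\ell]$, so
$$I_0-t\le\int_u^{u+\ell}\psi\le\theta\ell\Big(1+\frac1q\Big)\le\eta^2(1-20\eta)(1+2\eta)(1+3\eta)\le\eta^2(1-15\eta).$$
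The range of $I_1$ contains $(4\ell,1-5\ell)$, where the integrand equals $\eta^2$. So $I_1\ge\eta^2(1-10\eta)$. Hence $\Delta\le-5\eta^3\le-\eta\beta$.

*Case 3: $t<2\ell$ and $u>2\ell$.* Since $u\le1/2$, the range of $I_0$ lies in $(\ell,1)$. So $I_0\le\eta(\ell+t)$.

In $I_1$ we have $x+u\in(\ell,1]$. So $\psi(x+u)=\eta$, except on two intervals of length at most $3\ell$, where it equals $\eta-20\eta^2$. The integral of $\psi$ over any interval of length at most $3\ell$ is $O(\eta^2)$. Also $\int_0^w\psi\ge\eta w-O(\eta^3)$ for $\ell\le w\le1$. The same facts apply to $I_2$, and we get
$$I_1\ge\eta^2v-O(\eta^4),\qquad I_2\ge\eta^2u-O(\eta^4).$$

For $t\le x\le\ell$ we have $\psi(x+v)\ge\theta$ and $\psi(x+1-t)=\psi(x-t)$. Each of the $q$ central subintervals overlaps its own translate by $t$ in length at least $\theta\ell/q-t$. Thus
$$I_3\ge\theta(\theta\ell-qt)\ge\eta^2\ell-t/2-O(\eta^4).$$
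Combining these estimates,
$$\Delta\le\eta(1-\eta)\ell-\eta^2-t\big(\tfrac12-\eta-\eta^2\big)+O(\eta^4)\le-\eta\beta+O(\eta^4).\qquad\square$$

### Passing to the integers

Fix $\eta$ and $\beta$, and let $m\to\infty$. Form a random set $A_0$ by including each integer $j$ independently with probability $\alpha(j/m)$. Since $\alpha$ is a step function, for integers $0\le b_1<b_2<b_3\le m$ we have, uniformly,
$$\mathbb E\,|A_0+\{b_1,b_2,b_3\}|=m\,\Phi\Big(\frac{b_2-b_1}m,\frac{b_3-b_2}m\Big)+o(m).$$
Changing one of the $O(m)$ random choices changes this cardinality by at most $3$. By the bounded differences inequality, it deviates from its mean by more than $m^{2/3}$ with probability $\exp(-\Omega(m^{1/3}))$. The same is true of $|A_0\cap I|$ for each interval $I\subset[0,\Lambda m]$. By a union bound, we can fix $A_0$ so that all these quantities are within $m^{2/3}$ of their means.

Let $n=\lfloor(1-\beta)m\rfloor+1$. Add or delete $o(m)$ points of $A_0$ to obtain a set $A$ of size $n$. Put
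$$B=\{0,1,\dots,n-2\}\cup\{m\}.$$
Then $|B|=n$ and $|Q|=m+1$. By Lemma 12, there is an absolute constant $C_0>0$ such that, for large $m$,
$$M_3(A,B)\le(2-\beta-\eta\beta+C_0\eta^4)m-1\le(2+\varepsilon)n-1,\qquad\text{where }\varepsilon=\frac{\beta-\eta\beta+C_0\eta^4}{1-\beta}.$$

**(a)** Take $\beta=0$. Then $B$ is an interval and $\varepsilon=C_0\eta^4$. Let $J=[m/4,3m/4]\cap\mathbb Z$. Since $\alpha=1-\eta$ on $[1/4,3/4]$, every interval $P$ satisfies
$$|A\triangle P|\ge\eta|J\cap P|+(1-\eta)|J\setminus P|-o(m)\ge\eta n/3.$$
This is at least $\kappa\varepsilon^{1/4}n$ for an absolute constant $\kappa>0$.

**(b)** Take $\beta=(C_0+1)\eta^3$. Then $\varepsilon=(\beta-\eta^4)/(1-\beta)$ has order $\eta^3$. As $m\to\infty$,
$$\frac{|Q|}n\to\frac1{1-\beta}=1+\varepsilon+\frac{\eta^4}{1-\beta}.$$
So $|Q|\ge(1+\varepsilon+\kappa\varepsilon^{4/3})n$ for large $m$, with an absolute constant $\kappa>0$.

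In both cases $\varepsilon$ is a positive continuous function of $\eta$ that tends to $0$ with $\eta$. So every sufficiently small $\varepsilon$ occurs. $\square$

## References

Results in [1] and [2] are numbered as in the arXiv versions.

[1] B. Bollobás, I. Leader and M. Tiba, *Large sumsets from small subsets*, arXiv:2204.07559.

[2] B. Bollobás, I. Leader and M. Tiba, *A strengthening of Freiman's $3k-4$ theorem*, Bull. London Math. Soc. 55 (2023), 2363–2381; arXiv:2204.09816.

[3] J. Fox, S. Luo, H. T. Pham and Y. Zhou, *Small subsets with large sumset: beyond the Cauchy–Davenport bound*, arXiv:2210.07196.

[4] G. A. Freiman, *The addition of finite sets I*, Izv. Vysš. Učebn. Zaved. Matematika 6 (1959), 202–213.

[5] Y. Jing and A. Mudgal, *Kemperman's inequality and Freiman's lemma via few translates*, arXiv:2307.03066.

[6] V. F. Lev and P. Y. Smeliansky, *On addition of two distinct sets of integers*, Acta Arith. 70 (1995), 85–91.

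[7] Y. Stanchescu, *On addition of two distinct sets of integers*, Acta Arith. 75 (1996), 191–194.
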